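\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\TL}{\mathbb T_{\mathrm L}}
\newcommand{\TR}{\mathbb T_{\mathrm R}}
\newcommand{\An}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hin}{h^{\mathrm{in}}}
\newcommand{\hout}{h^{\mathrm{out}}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Internal waves in a 2D channel of arbitrary slope}
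\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering of linear internal waves in a two dimensional channel with flat ends, without assuming that the bottom is subcritical. For every smooth topography and every frequency, $L^2$ incoming data are attained by a bounded solution, with an absolute constant in the bound. At almost every frequency, limiting absorption defines a scattering matrix, which is a contraction. Under Morse--Smale type conditions that allow grazing rays and attractors, we prove uniqueness, show that the scattering matrix agrees with ray tracing away from finitely many points, and determine when it is unitary. A smooth example shows that ``almost every'' cannot be replaced by ``every''.
\end{abstract}

\maketitle

\section{Introduction}

The stream function of a linear internal wave in a planar domain $\Omega$ satisfies the Poincar\'e equation $(\pa_t^2\Delta+\pa_y^2)\psi=0$ and vanishes on $\pa\Omega$. In this paper $\Omega$ is a \emph{channel}:
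\[
\Omega=\{G(x)<y<0\},\qquad G\in C^\infty(\R),\quad G<0,\quad G(x)=-\pi\ \text{ for }|x|\ge R_0 .
\]
A wave of time frequency $\lambda\in(0,1)$ solves
\begin{equation}\label{e-stat}
(\pa_x^2-c^2\pa_y^2)u=0,\qquad u|_{\pa\Omega}=0,\qquad c=\sqrt{1-\lambda^2}/\lambda .
\end{equation}
We use $c\in(0,\infty)$ as the frequency parameter.

Li, Wang and Wunsch \cite{LWW1} solved the scattering problem for \eqref{e-stat} in the \emph{subcritical} case $\max|G'|<c$. They showed that $L^2$ incoming data determine a unique solution, that the scattering matrix is unitary on $H^{-1/2}$, and that it is given by ray tracing up to a smoothing operator. Every channel other than the flat one violates their hypothesis for some frequencies, and then rays can graze the bottom, turn back, or become trapped. We remove the hypothesis. Informally, the results are these.

\begin{theorema}
In any channel and at any frequency, $L^2$ incoming data are attained by a bounded solution. At almost every frequency, limiting absorption selects such a solution and defines a scattering matrix, which is a contraction.
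\end{theorema}

\begin{theoremb}
If the ray dynamics is of Morse--Smale type, limiting absorption holds at the given frequency and the solution is unique subject to a radiation condition. The scattering matrix is unitary exactly when no incoming ray is captured by an attractor. For a single analytic ridge, however steep, it exists and is unitary at every frequency.
\end{theoremb}

\begin{theoremc}
There is a smooth channel in which limiting absorption fails at some frequency.
\end{theoremc}

To state them precisely, reflect $\Omega$ in the surface and let
\[
\Sigma=\{|y|\le|G(x)|\}\big/\big((x,G(x))\sim(x,-G(x))\big).
\]
We call the glued curve the \emph{seam}. The coordinates $x$ and $\theta=\pi y/|G(x)|$ identify $\Sigma$ with $\R\times\T$, where $\T=\R/2\pi\mathbb Z$. Fix $M>R_0$, and let $\Sigma_M$, $\Omega_M$ be the parts of $\Sigma$, $\Omega$ where $|x|\le M$. The boundary of $\Sigma_M$ consists of the circles $\TL=\{x=-M\}$ and $\TR=\{x=M\}$.

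For $c>0$, a point of the seam is \emph{critical} if $|G'|=c$ there. Away from the critical points, the lines $cx+y=\mathrm{const}$ fit together into a foliation of $\Sigma$, whose leaves we call \emph{rays}. Folding $\Sigma$ onto $\overline\Omega$ turns them into the usual reflected characteristics. By d'Alembert's formula, \eqref{e-stat} amounts to
\begin{equation}\label{e-uW}
u(x,y)=W(x,y)-W(x,-y),\qquad(\pa_x-c\,\pa_y)W=0,
\end{equation}
where the Dirichlet condition on the bottom says that $W$ matches across the seam. The function $u$ determines $W$ up to a constant.

Let $W^{\mathrm L}_k$, $W^{\mathrm R}_k$ be the coefficients of $e^{iky}$ in $W|_{\TL}$, $W|_{\TR}$. The \emph{incoming data} $a$ and the \emph{outgoing data} $b$ are
\[
(a_k,b_k)=(W^{\mathrm L}_k,W^{\mathrm R}_k)\ \text{ for }k>0,\qquad
(a_k,b_k)=(W^{\mathrm R}_k,W^{\mathrm L}_k)\ \text{ for }k<0 .
\]
Let $\hh^s$ be the space of sequences with $\|a\|_s^2=\sum_{k\ne0}|k|^{2s}|a_k|^2<\infty$, and let $e_k$ be the standard basis. Since $\pa_yu=2\pa_yW$ on $y=0$, the Neumann data used in \cite{LWW1} are $ka_k$ and $kb_k$, up to a constant and phases. Thus $\hh^1$ and $\hh^{1/2}$ correspond to the spaces $\mathring L^2$ and $\mathring H^{-1/2}$ of that paper.

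\begin{definition}
For $c>0$, a \emph{solution} is a function $u$ as in \eqref{e-uW}, where $W\in L^\infty(\Sigma)$ is constant along almost every ray and $a,b\in\hh^{1/2}$.
\end{definition}

Absorption replaces $\lambda$ by $\lambda-i\ep$, which moves $c$ into the upper half-plane. There \eqref{e-stat} is elliptic, and each $a\in\hh^1$ determines a solution $u_c(a)$ on $\Omega_M$ with outgoing data $S(c)a$; see \S\ref{s-unif}. We say that \emph{limiting absorption holds at} $c_0>0$ if, as $c\to c_0$ nontangentially,
\begin{itemize}
\item $S(c)$ converges strongly on $\hh^{1/2}$ to an operator $S(c_0)$, the \emph{scattering matrix};
\item for each $a\in\hh^1$, $u_c(a)$ converges weak-$*$ in $L^\infty(\Omega_M)$ to a solution with incoming data $a$ and outgoing data $S(c_0)a$.
\end{itemize}

\begin{theorem}\label{t-all}
Let $\Omega$ be any channel. For every $c>0$ and $a\in\hh^1$ there is a solution with incoming data $a$ such that
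\begin{equation}\label{e-bounds}
\|u\|_{L^\infty}\le\frac{4\pi}{\sqrt3}\,\|a\|_1,\qquad\|b\|_{1/2}\le\|a\|_{1/2}.
\end{equation}
The same bounds hold for $u_c(a)$ on $\Omega_M$ whenever $\Im c>0$. Limiting absorption holds at almost every $c>0$.
\end{theorem}

To say more at a given frequency we need information about the rays. A closed ray is \emph{hyperbolic} if the derivative of its return map is not $1$.

\begin{definition}
A frequency $c>0$ is \emph{regular} if
\begin{itemize}
\item[(R1)] every zero of $(G')^2-c^2$ has finite order;
\item[(R2)] the critical points and the rays joining them form no closed loop;
\item[(R3)] there are finitely many closed rays, all hyperbolic, and each end of every other ray tends to infinity, tends to a critical point, or spirals onto a closed ray.
\end{itemize}
\end{definition}

Each closed ray requires its own radiation condition, given in Definition~\ref{d-out}. To describe ray tracing, let $\hin$ be the function on $\TL\cup\TR$ equal to $\sum_{k>0}a_ke^{iky}$ on $\TL$ and to $\sum_{k<0}a_ke^{iky}$ on $\TR$, and put $\hout=W-\hin$. If the ray entering $\Sigma_M$ at $p$ leaves it at $\sigma(p)$, set $\sigma^*\hin(p)=\hin(\sigma(p))$. If it spirals onto a closed ray, set $\sigma^*\hin(p)=0$.

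\begin{theorem}\label{t-reg}
Let $c$ be regular.
\begin{enumerate}
\item For each $a\in\hh^1$ there is exactly one solution with incoming data $a$ that is outgoing at every closed ray. Limiting absorption holds at $c$ and yields this solution.
\item $S(c)$ is unitary on $\hh^{1/2}$ if and only if no ray coming from infinity spirals onto a closed ray.
\item The function $\hout-\sigma^*\hin$ is smooth on $\TL\cup\TR$, except possibly at the finitely many points whose rays end at critical points.
\end{enumerate}
\end{theorem}

A subcritical frequency is regular, with no critical points and no closed rays. The next case is the main supercritical example. Call $\Omega$ a \emph{ridge} if $G$ is nondecreasing to the left of some point and nonincreasing to its right.

\begin{corollary}\label{c-ridge}
Suppose that \textup{(R1)} holds and that every point where $G'\ge c$ lies to the left of every point where $G'\le-c$. Then $c$ is regular and there are no closed rays. So incoming data in $\hh^1$ determine a unique solution, limiting absorption holds, and $S(c)$ is unitary. For a ridge this applies to all $c$ outside a closed null set, and to all $c>0$ if $G$ is real analytic on $\{G'\ne0\}$.
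\end{corollary}

One might hope that the scattering matrix always exists and is unitary. Both parts of this are false, so Theorem~\ref{t-all} cannot be improved in either respect.

\begin{theorem}\label{t-ex}
\textup{(1)} There is a channel for which $S(c)$ fails to be unitary at almost every $c$ in an open interval.

\textup{(2)} For every $c_0>0$ there is a channel, with $G\in C^\infty$, for which the reflection coefficient of the first mode, $(S(c_0+i\ep)e_1)_{-1}$, has no limit as $\ep\downarrow0$.
\end{theorem}

The example in (2) violates (R1), and we do not know whether there is one that satisfies it. We do not claim that almost every frequency is regular in a general channel, and we do not treat the forced or the time-dependent problem.

\subsection{Relation to earlier work}
The closest work is \cite{LWW1}. Unitarity is proved there from the invariance of the flux $\int\bar w\,dw$ under circle diffeomorphisms, and Lemma~\ref{l-flux} extends that idea to the singular gluing maps produced by grazing rays. The sequel \cite{LWW2} proves limiting absorption and long-time asymptotics for the forced problem, again for subcritical channels; \cite{Pa} treats an analogue without boundary. Attractors were analyzed microlocally in \cite{CS}, in bounded domains in \cite{DWZ}, and in the presence of corners in \cite{Li}. The Morse--Smale conditions and the use of complex characteristic coordinates follow \cite{DWZ}.

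In the oceanographic literature, diffraction at grazing rays goes back to Baines \cite{Ba}, and supercritical scattering in finite depth was computed by M\"uller and Liu \cite{ML}. Echeverri et al.\ \cite{EYBP} found that inviscid computations break down when there is an attractor between two ridges, which is consistent with Theorem~\ref{t-reg}(2).

Our method is to regard $\Sigma$ as a Riemann surface when $\Im c>0$ and to uniformize it. Then $S(c)$ is a Grunsky matrix; see \cite{NS} for the link between such matrices and circle maps acting on $H^{1/2}$. A similar complex gluing defines Arnold's complex rotation number, and the annulus that we attach to a closed ray appears in that setting in the work of Buff and Goncharuk \cite{BG}. Passing from a contractive holomorphic family to almost everywhere limits is a standard use of Fatou's theorem.

\subsection{Notation and quoted results}
On a circle we use the $H^{1/2}$ seminorm
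\[
[h]^2=\iint\frac{|h(y)-h(y')|^2}{|y-y'|^2}\,dy\,dy',
\]
and $\int h\,d\bar h$ denotes the pairing of $H^{1/2}$ with $H^{-1/2}$. We use the following results.

\emph{Ahlfors--Bers} \cite[Ch.~5]{AIM}. If $\|\mu\|_\infty<1$, there is a unique quasiconformal map of the sphere fixing $0,1,\infty$ with Beltrami coefficient $\mu$. Its value at each point depends holomorphically on $\mu$.

\emph{Duren--Leung} \cite{DL}. If $g(t)=t+\cdots$ is univalent in the unit disk and $\log(g(t)/t)=2\sum_{k\ge1}\gamma_kt^k$, then $\sum|\gamma_k|^2\le\pi^2/6$.

\emph{Fatou} \cite[Ch.~V]{SF}. A bounded holomorphic function on the upper half-plane with values in a separable Hilbert space has nontangential limits in norm almost everywhere.

\section{Characteristics and complex structure}

\subsection{Uniformization}\label{s-unif}
Let $\ep=\Im c>0$, and put $\zeta=cx+y$ and $H=|G|/\pi$. For $|\theta|<\pi$ we have $d\zeta=H\,d\theta+(c+H'\theta)\,dx$. So the Beltrami coefficient of $\zeta$ relative to $\theta+ix$ is
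\begin{equation}\label{e-mu}
\frac{H+i(c+H'\theta)}{H-i(c+H'\theta)} .
\end{equation}
It has supremum norm less than $1$ and is holomorphic in $c$. The Ahlfors--Bers theorem, applied in the coordinate $e^{i(\theta+ix)}$, gives a quasiconformal homeomorphism $Z:\Sigma\to\C\setminus\{0\}$ which is holomorphic in $\zeta$ off the seam, sends the left end to $\infty$, and depends holomorphically on $c$.

We call a function on $\Sigma$ \emph{holomorphic} if it is a holomorphic function of $Z$. Such a function lies in $H^1_{\rm loc}(\Sigma)$ and satisfies $W_x=cW_y$. Orient $\Sigma$ by $dy\wedge dx$. For $\phi\in H^1(U)$, the conformally invariant norms
\begin{equation}\label{e-norms}
\|\pa\phi\|_U^2=\ep\int_U|\phi_\zeta|^2\,dx\,dy,\qquad
\|\bar\pa\phi\|_U^2=\frac1{4\ep}\int_U|\phi_x-c\phi_y|^2\,dx\,dy
\end{equation}
satisfy $\|\pa\phi\|_U^2-\|\bar\pa\phi\|_U^2=\frac i2\int_{\pa U}\phi\,d\bar\phi$. If $W$ is holomorphic, then $W_\zeta=W_y$.

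\begin{proposition}\label{p-faber}
For $\Im c>0$ and $a\in\hh^1$ there is a holomorphic function $W_c=W_c(a)$ on $\Sigma_M$ with incoming data $a$. It is linear in $a$ and holomorphic in $c$. Writing $S(c)a$ for its outgoing data, we have
\begin{gather}
\sup_{\Sigma_M}|W_c|\le\frac{2\pi}{\sqrt3}\|a\|_1,\label{e-sup}\\
\|\pa W_c\|^2_{\Sigma_M}=\pi\|a\|_{1/2}^2-\pi\|S(c)a\|_{1/2}^2 .\label{e-energy}
\end{gather}
Moreover $S(c)^*=JS(c)J$ on $\hh^{1/2}$, where $(Ja)_k=\overline{a_{-k}}$.
\end{proposition}

\begin{proof}
The coordinate $z=e^{i(\zeta+cM)}$ maps the left end $\{x<-M\}$ conformally onto $\{|z|>1\}$, and it equals $e^{iy}$ on $\TL$. After multiplying $Z$ by a constant we have $Z=f(z)=z+f_0+f_1/z+\cdots$ there, with $f$ univalent. The Faber polynomials of $f$ are defined by
\[
\log\frac{f(z)-w}{z}=-\sum_{k\ge1}\frac{F_k(w)}{k}z^{-k},
\]
and they satisfy $F_k(f(z))=z^k+O(1/z)$; see \cite[Ch.~4]{Du}. The function $F_k(Z)$ is bounded in the right end, so it has no negative Fourier modes on $\TR$. Hence its incoming data are $e_k$. The coefficients of $F_k$ are polynomials in the $f_j$, so $F_k(Z)$ is holomorphic in $c$.

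Let $p\in\Sigma_M$. Then $w=Z(p)$ is omitted by $f$, so $g(t)=1/(f(1/t)-w)$ is a normalized univalent function in the unit disk. Its logarithmic coefficients are $\gamma_k=F_k(w)/2k$. The Duren--Leung inequality gives
\[
\sum_{k\ge1}k^{-2}|F_k(Z(p))|^2\le2\pi^2/3 .
\]
The same construction at the right end, with $1/Z$ and $e^{-i(\zeta-cM)}$, gives functions with incoming data $e_{-k}$ obeying the same bound. For finitely supported $a$, let $W_c(a)$ be the corresponding linear combination. Then \eqref{e-sup} follows from the Cauchy--Schwarz inequality.

The boundary orientation is that of increasing $y$ on $\TL$ and decreasing $y$ on $\TR$. So Stokes' theorem gives $\|\pa W_c\|_{\Sigma_M}^2=\pi\sum_kk(|W_k^{\mathrm L}|^2-|W_k^{\mathrm R}|^2)$, which is \eqref{e-energy}. For two such functions we have $dW\wedge d\widetilde W=0$. Hence $\int_{\pa\Sigma_M}W\,d\widetilde W=0$, that is, $\sum|k|a_k\tilde b_{-k}=\sum|k|b_k\tilde a_{-k}$. This says that $S^*J=JS$. By \eqref{e-sup} and \eqref{e-energy}, everything extends to $a\in\hh^1$ by density.
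\end{proof}

We define $u_c(a)$ from $W_c(a)$ by \eqref{e-uW}. For finitely supported $a$ it is an $H^1_{\rm loc}$ solution of \eqref{e-stat} on all of $\Omega$, and in each end it differs from the incoming modes by an $H^1$ function. It is the only such solution. Indeed, the difference $v\in H^1_0(\Omega)$ of two of them satisfies $\|v_x\|^2=c^2\|v_y\|^2$, and $c^2\notin[0,\infty)$.

\subsection{Limits at real frequencies}

\begin{lemma}\label{l-limit}
Let $c_j\to c_0>0$ nontangentially. Along a subsequence, $S(c_j)$ converges weakly to a contraction $S_0$, and for every $a\in\hh^1$ the functions $W_{c_j}(a)$ converge weak-$*$ in $L^\infty(\Sigma_M)$. The limit $W$ is constant along almost every ray, and the restrictions to any compact curve transverse to the rays also converge weak-$*$. Extended to the ends along rays, $W$ defines a solution with data $a$ and $S_0a$ that satisfies \eqref{e-bounds}.
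\end{lemma}

\begin{proof}
The subsequence exists by \eqref{e-sup}, \eqref{e-energy} and a diagonal argument. By \eqref{e-energy},
\[
\|(\pa_x-c_0\pa_y)W_c\|_{L^2(\Sigma_M)}=|c-c_0|\,\|\pa_yW_c\|_{L^2(\Sigma_M)}\le C|c-c_0|\,\ep^{-1/2}\to0 .
\]
Every noncritical point has a bi-Lipschitz chart $(s,\eta)$ in which the rays are $\eta=\mathrm{const}$, and in this chart $\pa_sW_{c_j}\to0$ in $L^2$. So $W_{c_j}$, and its restriction to any transversal, differ from the average of $W_{c_j}$ in $s$ by $o(1)$ in $L^2$. This proves the claims about $W$ and its restrictions. Applying them to $\TL$ and $\TR$ identifies the data.
\end{proof}

Since $u_c$ vanishes on $\pa\Omega$, the limit also satisfies the weak form of \eqref{e-stat}: $\int_\Omega u\,(\phi_{xx}-c_0^2\phi_{yy})=0$ for all $\phi\in C_c^\infty(\overline\Omega)$ vanishing on $\pa\Omega$.

\begin{proof}[Proof of Theorem~\ref{t-all}]
Proposition~\ref{p-faber} and Lemma~\ref{l-limit} give everything except the last sentence. The map $c\mapsto(W_c(e_k),S(c)e_k)\in L^2(\Sigma_M)\times\hh^{1/2}$ is bounded and holomorphic. By Fatou's theorem, outside one null set it has nontangential limits for all $k$. The uniform bounds \eqref{e-sup} and \eqref{e-energy} extend the convergence to all $a$, and Lemma~\ref{l-limit} shows that the limit is a solution.
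\end{proof}

\section{Closed rays}

Let $\Gamma$ be a hyperbolic closed ray at the frequency $c_0$. By Sternberg's theorem \cite{St}, its return map is linear in some smooth transverse coordinate. So $\Gamma$ has arbitrarily thin neighborhoods of the form
\[
A=\{(s,\eta):|\eta|\le\alpha^s\}\big/\big((s,\eta)\sim(s+1,\alpha\eta)\big),\qquad\alpha>1,
\]
in which the rays are $\eta=\mathrm{const}$. We take $s$ to be constant on each crossing of the seam, and the chart to be bi-Lipschitz and smooth up to the seam from both sides. We choose the sign of $\eta$ so that $(s,\eta)$ and $(x,y)$ define the same orientation. Put
\[
\nu=2\pi/\log\alpha,\qquad\An=\{e^{-\pi\nu}<|z|<1\},\qquad z_0=(\eta+i0)^{i\nu}.
\]
The function $z_0$ is well defined on $A\setminus\Gamma$ and constant along rays. It maps $\pa A$ homeomorphically onto $\pa\An$, preserving the boundary orientations.

\begin{definition}\label{d-out}
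$W$ is \emph{outgoing at} $\Gamma$ if $W=h\circ z_0$ on $A$, where $h$ is the boundary value of a bounded holomorphic function on $\An$ with $D(h):=\int_\An|h'|^2<\infty$. We then write $D_\Gamma(W)=D(h)$.
\end{definition}

\begin{lemma}\label{l-closed}
Every limit $W$ in Lemma~\ref{l-limit} is outgoing at $\Gamma$, and
\[
D_\Gamma(W)\le\liminf_j\|\pa W_{c_j}\|_A^2 .
\]
\end{lemma}

\begin{proof}
We first construct a nearly holomorphic map from $A$ to $\An$. Let $\delta=c-c_0$, so that $|\delta|\le C\ep$. Write $\pa_x-c_0\pa_y=p_1\pa_s$ and $\pa_y=p_2\pa_s+p_3\pa_\eta$. The choice of orientation gives $p_1p_3>0$, and
\begin{equation}\label{e-L}
\pa_x-c\,\pa_y=(p_1-\delta p_2)L,\qquad L=\pa_s-\delta\beta\,\pa_\eta,\qquad\beta=\frac{p_3}{p_1-\delta p_2}.
\end{equation}
Let $\beta_0(s)>0$ be the value of $\beta$ at $\eta=\delta=0$. Then $\beta_0(s+1)=\alpha\beta_0(s)$, so the function
\[
\xi=\eta+\delta\int_{-\infty}^s\beta_0(s')\,ds'
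\]
is multiplied by $\alpha$ under $(s,\eta)\mapsto(s+1,\alpha\eta)$. Also $\Im\xi>0$. Hence $z_c=\xi^{i\nu}$ is a well-defined Lipschitz map $A\to\An$.

For $0\le s\le1$ we have $|\delta|\le C\Im\xi$, and therefore
\[
|L\xi|=|\delta|\,|\beta_0-\beta|\le C|\delta|(|\eta|+|\delta|)\le C\ep|\xi| .
\]
Thus $Lz_c=O(\ep)$, and \eqref{e-norms} gives $\|\bar\pa z_c\|_A^2=O(\ep)$. On $\pa A$ we have $z_c\to z_0$ in the Lipschitz norm.

Define $h\in L^\infty(\pa\An)$ by $W=h\circ z_0$. For $k\in\mathbb Z$, Stokes' theorem and \eqref{e-energy} give
\[
\int_{\pa A}W_c\,z_c^{k-1}dz_c=\int_Az_c^{k-1}\,\pa W_c\wedge\bar\pa z_c=O(\ep^{1/2}).
\]
Hence $\int_{\pa\An}h\,z^{k-1}dz=0$ for all $k$. So the Fourier coefficients of $h$ on the two circles come from a single Laurent series. The bounded harmonic extension of $h$ is therefore holomorphic.

Let $P$ be a partial sum of this series. Then
\[
\Big|\frac i2\int_{\pa A}W_c\,d\overline{P(z_c)}\Big|\le\|\pa W_c\|_A\,\|\pa(P(z_c))\|_A .
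\]
The left side tends to $\frac i2\int_{\pa\An}h\,d\bar P=D(P)$. On the right,
\[
\|\pa(P(z_c))\|_A^2=\frac i2\int_{\pa A}P(z_c)\,d\overline{P(z_c)}+O(\ep)\to D(P).
\]
So $D(P)\le\liminf\|\pa W_{c_j}\|_A^2$ for every partial sum $P$, which proves the lemma.
\end{proof}

\begin{corollary}\label{c-loss}
If a ray from infinity spirals onto a hyperbolic closed ray $\Gamma$, then no limit $S_0$ in Lemma~\ref{l-limit} is an isometry.
\end{corollary}

\begin{proof}
Say the ray enters through $\TL$, and take $a=e_1$; for $\TR$ take $a=e_{-1}$. Then $W|_{\TL}$ is the boundary value of a holomorphic function $z+O(1)$ on $|z|>1$ that is bounded near the circle. So it is not constant on any arc. A whole arc of rays reaches $\pa A$, hence $D_\Gamma(W)>0$. By \eqref{e-energy} and Lemma~\ref{l-closed}, $\pi\|S_0a\|_{1/2}^2\le\pi\|a\|_{1/2}^2-D_\Gamma(W)$.
\end{proof}

\section{Scattering matrix}

In this section $c$ is real and regular. Choose disjoint annuli $A$ around the closed rays, lying in the interior of $\Sigma_M$ and containing no critical points. Remove their interiors from $\Sigma_M$ to obtain $\Sigma_0$. Let $\cC=\pa\Sigma_0$ with its boundary orientation; the circles of $\pa A$ are parametrized by $\arg z_0$.

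By (R3), each ray that is not closed meets $\Sigma_0$ in an arc, and each end of this arc lies on $\cC$ or is a critical point. By (R1) and (R2), the critical points together with the arcs ending on them form a finite forest $\mathcal F$. Let $V=\mathcal F\cap\cC$. Exchanging the two ends of each remaining arc defines a smooth involution $\sigma$ of $\cC\setminus V$. It reverses orientation, because neighboring arcs sweep out a rectangle in the oriented surface $\Sigma_0$.

\subsection{Grazing rays}
The involution $\sigma$ has power singularities at $V$. The next lemma says that their exponents are compatible.

\begin{lemma}\label{l-rho}
There is a smooth $\sigma$-invariant function $\rho>0$ on a punctured neighborhood of $V$ with the following property. For each $v\in V$ there is $m_v>0$ such that, in a local coordinate $y$ centered at $v$ and for both signs of $y$,
\begin{equation}\label{e-type}
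\log\rho=m_v\log|y|+O(1),\qquad y\rho'/\rho=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider a critical point with $G'=c$; the case $G'=-c$ is symmetric. On the side $y=G$ of the seam the rays are transverse to it, and one of them ends at the critical point. On the side $y=-G$, label the rays by $\eta=cx+y-\mathrm{const}$, with $\eta=0$ at the critical point. By (R1) there is a smooth coordinate $t$ on the seam in which $\eta=\pm t^k$, with $k\ge2$. We use $t$ to label the rays on the transverse side.

The line $\eta=0$ contributes one tangent edge of $\mathcal F$ for each sign of $t$ with $\pm t^k>0$. A nearby ray arrives along an edge and leaves along an edge, in one of three ways:
\begin{itemize}
\item between the transverse edge and a tangent edge, with $|\eta|=|t|^k$;
\item between two tangent edges, with $\eta$ unchanged;
\item if there is no tangent edge, back along the transverse edge, with $t\mapsto-t$.
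\end{itemize}

Assign a weight $m_e>0$ to every edge so that, at each critical point, the tangent edges have a common weight and the transverse edge has $k$ times that weight. This is possible because $\mathcal F$ has no loops. Say that a function on a one-sided transversal to $e$ has \emph{type} $e$ if it satisfies \eqref{e-type} with exponent $m_e$. Transport along $e$ is a smooth diffeomorphism, so it preserves the type. By the choice of weights, each of the three passages above takes the type of the incoming edge to that of the outgoing edge.

A ray entering $\Sigma_0$ close to $v$, on a given side of it, runs around the tree containing $v$. After finitely many edges it leaves near a point of $V$. So $\sigma$ pairs the one-sided neighborhoods of the points of $V$. None is paired with itself, because $\sigma$ reverses orientation. Let $m_v$ be the weight of the edge ending at $v$. In each pair, put $\rho=|y|^{m_v}$ on one member and transport it by $\sigma$ to the other.
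\end{proof}

\begin{lemma}\label{l-flux}
If $h\in L^\infty(\cC)\cap H^{1/2}(\cC)$ and $h\circ\sigma=h$, then $\int_\cC h\,d\bar h=0$.
\end{lemma}

\begin{proof}
If $h$ vanishes near $V$, the change of variables $\sigma$ shows that the integral equals its own negative. We reduce to this case by a cutoff.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $n$, put $\chi_n=\chi(-n^{-1}\log\rho)$, extended by zero. This function is $\sigma$-invariant, equals $1$ near $V$, and tends to $0$ on $\cC\setminus V$. Near $v\in V$, extend it to a half-plane with polar coordinates $(R,\vartheta)$ by
\[
\chi_n(R)\cos^2(\vartheta/2)+\chi_n(-R)\sin^2(\vartheta/2).
\]
By \eqref{e-type} we have $|\chi_n'(\pm R)|\le C/(nR)$ and $|\chi_n(R)-\chi_n(-R)|\le C/n$. So the gradient of the extension is $O(1/(nR))$, and it is supported where $\log R$ lies in an interval of length $O(n)$. Its Dirichlet integral is therefore $O(1/n)$, and the trace theorem gives $[\chi_n]\to0$. By dominated convergence,
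\[
[\chi_nh]^2\le2\|h\|_\infty^2[\chi_n]^2+2\iint\chi_n(y)^2\frac{|h(y)-h(y')|^2}{|y-y'|^2}\,dy\,dy'\to0 .
\]
Thus $(1-\chi_n)h\to h$ in $H^{1/2}$. These functions are $\sigma$-invariant and vanish near $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-reg}}
Let $W$ define a solution that is outgoing at every closed ray. Then $h=W|_\cC$ is bounded, $\sigma$-invariant and in $H^{1/2}$. Since $\frac i2\int_{\pa A}h\,d\bar h=D_\Gamma(W)$, Lemma~\ref{l-flux} gives the energy balance
\begin{equation}\label{e-balance}
\pi\|a\|_{1/2}^2=\pi\|b\|_{1/2}^2+\sum_\Gamma D_\Gamma(W).
\end{equation}

(1) Suppose that $a=0$. By \eqref{e-balance}, $W$ is constant on $\TL$, on $\TR$, and on each annulus $A$. Remove from $\Sigma$ the critical points and the rays joining two of them. These form finitely many disjoint compact trees, so what remains is connected. Each remaining point lies in an annulus or on a ray that crosses $\cC$, so $W$ is constant near it. Hence $W$ is constant and $u=0$. This proves uniqueness.

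By Lemmas~\ref{l-limit} and~\ref{l-closed}, every nontangential sequence $c_j\to c$ has a subsequence along which $u_{c_j}(a)$ converges to a solution that is outgoing at every closed ray. This proves existence. By uniqueness, $u_{c_j}(a)$ and $S(c_j)$ converge weakly without passing to a subsequence. Finally, \eqref{e-energy}, Lemma~\ref{l-closed} and \eqref{e-balance} give
\[
\limsup\pi\|S(c_j)a\|_{1/2}^2\le\pi\|a\|_{1/2}^2-\sum_\Gamma D_\Gamma(W)=\pi\|S(c)a\|_{1/2}^2 .
\]
So $S(c_j)a\to S(c)a$ in norm for $a\in\hh^1$, and by density for $a\in\hh^{1/2}$.

(2) The condition is necessary by Corollary~\ref{c-loss}. If it holds, then $\sigma$ preserves $(\TL\cup\TR)\setminus V$. Apply Lemma~\ref{l-flux} to the function equal to $h$ on $\TL\cup\TR$ and to $0$ on the rest of $\cC$. This shows that $S(c)$ is an isometry. The identity $S^*=JSJ$ passes to the limit, so $S(c)^*$ is an isometry too.

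(3) On each $\pa A$ put $\hin=0$ and $\hout=h$. With respect to the orientation of $\cC$, the function $\hin$ has only positive frequencies. Modulo smooth functions, $\hout$ has only negative frequencies; on $\pa A$ this holds because $h$ extends holomorphically to $\An$. From $h=\sigma^*h$ we get
\[
\hout-\sigma^*\hin=\sigma^*\hout-\hin\quad\text{on }\cC\setminus V .
\]
Since $\sigma$ reverses orientation, the wavefront set of the left side contains only negative covectors, and that of the right side only positive ones. Hence both sides are smooth. \qed

\begin{proof}[Proof of Corollary~\ref{c-ridge}]
Two distinct characteristic segments in $\Omega$ can leave a boundary point towards the left only if it is a point of the bottom with $G'\ge c$. They can leave towards the right only if $G'\le-c$. Consider a path made of rays and critical points that does not retrace itself. Along it, $x$ has local maxima only where $G'\ge c$, and local minima only where $G'\le-c$. A maximum lies to the right of an adjacent minimum, so by hypothesis $x$ has at most one turning point.

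This rules out closed rays and loops. It also shows that $x$ is eventually monotone at each end of a ray. Such an end either tends to infinity or has finite length, and in the latter case its limit must be a critical point. So (R2) and (R3) hold.

A ridge satisfies the ordering hypothesis for every $c>0$. Condition (R1) holds unless $c$ or $-c$ is a critical value of $G'$, and these values form a closed null set by Sard's theorem. If $G$ is analytic on $\{G'\ne0\}$, a zero of infinite order would force $G'=\pm c$ on a whole component of that set. This is impossible, since $G'=0$ at the endpoints of the component.
\end{proof}

\section{An exceptional frequency}

We now prove Theorem~\ref{t-ex}. Rescaling $x$, we may take $c_0=1$. The idea is to trap a beam and to modify the bottom where the beam passes at a late time. Near a critical point of infinite order, a modification that is small in $C^\infty$ can rearrange the beam by a fixed diffeomorphism.

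\subsection{A trench}
In this subsection lengths are measured in units of $\pi$, and rays are drawn in $\Omega$. Take the depth to be
\[
|G(x)|=\min\{4,\max\{1,27-3|x|\}\},
\]
with the four corners rounded in very small neighborhoods. The walls of this trench are $|x|=9-d/3$, where $d\in[1,4]$ is the depth.

A ray leaving the right wall downwards at depth $d\in[1.4,3.5]$ meets the floor at $x=5+\frac23d$ and at $x=-3+\frac23d$. It then meets the left wall at depth $(3+d)/2$ and leaves it downwards. The situation is symmetric, so $d=3$ gives a hyperbolic closed ray with multiplier $1/4$. Travelling to the right, this ray meets the floor at $x=-7$ and at $x=1$.

Now trace backwards the ray that arrives downwards at the right wall at depth $d\in[1.4,1.6]$. It meets the floor at $5-\frac43d$ and at $-3-\frac43d$. It then reaches depth $1$ at $x=-6-\frac43d>-\frac{26}3$, so it clears the left wall, and it goes on to $x=-\infty$. Let $I\subset\TL$ be the arc formed by these rays. All of them spiral onto the closed ray.

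\begin{proof}[Proof of Theorem~\ref{t-ex}(1)]
The hyperbolic closed ray, and the capture of a ray from infinity, persist for $c$ near $1$. Apply Theorem~\ref{t-all} and Corollary~\ref{c-loss}.
\end{proof}

Next we add two bumps to the floor. Let $\varkappa$ be a smooth increasing function on $\R$, equal to the identity outside $(-\frac12,\frac12)$, vanishing to infinite order at $0$, and with $\varkappa'>0$ elsewhere. The curve
\[
\ell\mapsto\big(\tfrac12(\ell+\varkappa(\ell)),\ \tfrac12(\ell-\varkappa(\ell))\big)
\]
is the graph of a smooth function $\gamma$ supported in $[-\frac12,\frac12]$, and $|\gamma'|<1$ except at $0$. Label a ray travelling to the right by the point where its line meets the level of the flat floor. Then reflection at the bump $\gamma$ changes the label by $\varkappa$, and reflection at $-\gamma$ changes it by $\varkappa^{-1}$.

Let $G_0$ be the trench with $\gamma$ centered at $x=-7$ and $-\gamma$ centered at $x=1$. The rays from $I$ meet these bumps only when travelling to the right, and the two effects cancel. After leaving the left wall for the $n$th time, they arrive at the first bump with labels
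\[
\iota_n=\tfrac43\,4^{-n}(3-d),\qquad d\in[1.4,1.6].
\]
So $\iota_n$ is an affine map of $I$ onto an interval $I_n$. The $I_n$ are disjoint and avoid $0$.

Let $g$ be a diffeomorphism of $I$ equal to the identity near $\pa I$. To \emph{insert $g$ at time $n$} is to replace $\varkappa$ on $I_n$ by $\varkappa\circ\iota_n\circ g\circ\iota_n^{-1}$, in the first bump only. The ray from $\ell\in I$ then continues as the ray from $g(\ell)$ did before, and rays outside the beam are unaffected. The $k$th derivatives of $\iota_n\circ g\circ\iota_n^{-1}$ are $O(4^{nk})$, while all derivatives of $\varkappa$ are $O(4^{-nN})$ on $I_n$ for every $N$. Hence \emph{the change in the topography tends to $0$ in $C^\infty$ as $n\to\infty$}.

Let $\widetilde G$ be obtained from $G_0$ by finitely many insertions. We say that it has \emph{holonomy} $g$ if the $\widetilde G$-ray from $g(\ell)$ eventually coincides with the $G_0$-ray from $\ell$, for all $\ell\in I$.

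\subsection{Variation of the reflection coefficient}
We return to the original units and take $c=1+i\ep$. The function $W=W_c(e_1)=Z-f_0$ maps $\Sigma$ conformally onto a punctured plane. In the left end put $\xi=\zeta+cM$, so that $\Im\xi<0$ and
\[
W=\Theta_\ep(\xi)=e^{i\xi}+r\,e^{-i\xi}+\cdots,\qquad r=(S(c)e_1)_{-1}.
\]
A univalent function $z+O(1/z)$ on $|z|>1$ omits only values of modulus at most $2$ \cite[Ch.~2]{Du}. So $W$ maps the complement of $\{\Im\xi<-1\}$ into the disk $|w|\le2e$. Tildes refer to a second channel, and $dA$ is area measure.

\begin{lemma}\label{l-var}
Let $\Psi:\Sigma\to\widetilde\Sigma$ be a quasiconformal homeomorphism equal to the identity on $\{\Im\xi\le-1\}$, with Beltrami coefficient $\mu$ satisfying $\|\mu\|_\infty\le\frac12$. Then, with an absolute constant $C$,
\[
\Big|\tilde r-r-\frac1\pi\int_{x<-M}\mu\,(\Theta_\ep')^2\,dA(\xi)\Big|\le C\|\mu\|_\infty^2+C\sup_{x\ge-M}|\mu| .
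\]
In particular $|\tilde r-r|\le C\|\mu\|_\infty$, and for fixed $\ep>0$ the number $r$ is continuous in $G\in C^1$.
\end{lemma}

\begin{proof}
The map $F=\widetilde W\circ\Psi\circ W^{-1}$ extends to a quasiconformal map of $\C$ with $F(w)=w+(\tilde r-r)/w+\cdots$. Its Beltrami coefficient $\hat\mu$ is supported in $|w|\le2e$. By \cite[Ch.~5]{AIM} we have $\tilde r-r=\frac1\pi\int F_{\bar w}\,dA$ and $F_{\bar w}=(1-\hat\mu\mathcal B)^{-1}\hat\mu$, where the Beurling transform $\mathcal B$ is unitary on $L^2$. So
\[
\tilde r-r=\frac1\pi\int\hat\mu\,dA+O(\|\mu\|_\infty^2).
\]
Everywhere $|\hat\mu\circ W|=|\mu|$, and on the left end $\hat\mu\,dA$ pulls back to $\mu(\Theta_\ep')^2dA$. This proves the estimate. For the continuity, let $\Psi$ be the identity in the coordinates $(x,\theta)$ and use \eqref{e-mu}.
\end{proof}

Let $Q=I+i(-\infty,0]$. Write $r_0(\ep)$ and $\Theta_\ep$ for the objects attached to $G_0$.

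\begin{lemma}\label{l-tube}
Let $\widetilde G$ have holonomy $g$. Let $\Phi$ be a diffeomorphism of $Q$ that equals $g$ on $I$ and equals the identity near the vertical sides and for $\Im\xi\le-1$. Suppose that its Beltrami coefficient $\mu_\Phi$ vanishes on $I$ and that $\|\mu_\Phi\|_\infty\le\frac14$. Then, with the constant $C$ of Lemma~\ref{l-var},
\[
\limsup_{\ep\downarrow0}\Big|\tilde r(\ep)-r_0(\ep)-\frac1\pi\int_Q\mu_\Phi\,(\Theta_\ep')^2\,dA\Big|\le C\|\mu_\Phi\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $T\subset\Sigma$ be the tube swept out by the rays through $I$, from $x=-\infty$ up to a vertical segment that they all cross after the last insertion. Define $\widetilde T$ in the same way. Neither tube contains a critical point. The two surfaces coincide outside the tubes and near their boundaries.

On $T$ use the label $\ell\in I$ and a coordinate $s$ along the rays. We let $s=x+M$ in the left end, and in general let $s$ increase by $|\pa_y\ell|\,|dx|$. The final segment is a smooth graph $s=\Lambda(\ell)$. In the notation of \eqref{e-L}, with $\ell$ in place of $\eta$, this choice gives $p_1=p_3$. So $\beta=1+O(\ep)$, and the coordinate
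\[
\xi=\ell+i\ep s
\]
has Beltrami coefficient $O(\ep)$ on $T$. In the left end it is the conformal coordinate $\xi$ defined above.

Let $\chi$ be a cutoff equal to $1$ near $0$ and to $0$ on $(-\infty,-1]$, and put
\[
E(\ell+it)=\ell+i\big(t+\ep\Lambda(\ell)\chi(t)\big).
\]
This maps $Q$ onto $\xi(T)$ and is $O(\ep)$-close to the identity in $C^1$. Define $\tilde\xi$ and $\widetilde E$ likewise, and set
\[
\Psi=\tilde\xi^{-1}\circ\widetilde E\circ\Phi\circ E^{-1}\circ\xi\quad\text{on }T .
\]
Near the sides of $T$ the two constructions agree, so $\Psi$ is the identity there. It is also the identity on the final segment, because the holonomy is $g=\Phi|_I$. Extend $\Psi$ by the identity outside $T$.

The Beltrami coefficient of $\Psi$ is $\mu_\Phi+O(\ep)$ in the left end. In $\Sigma_M$ it is $O(\ep)$, because $\mu_\Phi$ vanishes on $I$. Now apply Lemma~\ref{l-var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-ex}(2)]
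Normalized univalent functions form a compact family. So there is a sequence $\ep_j\downarrow0$ along which $\Theta_{\ep_j}$ converges locally uniformly to a nonconstant $\Theta$, and $r_0(\ep_j)\to r_*$. The integrals of $|\Theta_{\ep_j}'|^2$ over $Q\cap\{\Im\xi>-1\}$ are bounded. Hence, for $\Phi$ as in Lemma~\ref{l-tube}, whose coefficient $\mu_\Phi$ vanishes on $I$,
\[
\int_Q\mu_\Phi(\Theta_{\ep_j}')^2\,dA\to\int_Q\mu_\Phi(\Theta')^2\,dA .
\]

For real $v\in C_c^\infty(\operatorname{int}I)$, put $\psi(\ell+it)=(v(\ell)+itv'(\ell))\chi(t)$, with $\chi$ as above. Then $\psi_{\bar\xi}=O(|t|)$. By Stokes' theorem, $\int_Q\psi_{\bar\xi}(\Theta')^2dA$ is $i/2$ times the distributional boundary value of $(\Theta')^2$ tested against $v$. A nonzero holomorphic function cannot have zero boundary value on an interval \cite[\S3.1]{Ho}. So we can fix $v$ for which this integral is not zero.

Take $\Phi=\xi+\tau\psi$ and $g=\Phi|_I$. Then $\mu_\Phi=\tau\psi_{\bar\xi}+O(\tau^2)$. For small $\tau>0$ the hypotheses on $\Phi$ in Lemma~\ref{l-tube} hold, and
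\[
4\kappa:=\Big|\frac1\pi\int_Q\mu_\Phi(\Theta')^2\,dA\Big|-C\|\mu_\Phi\|_\infty^2>0 .
\]
By Lemma~\ref{l-tube}, every channel with holonomy $g$ satisfies $\liminf|\tilde r(\ep_j)-r_*|\ge4\kappa$. By the same lemma with $\Phi=\mathrm{id}$, every channel with trivial holonomy satisfies $\tilde r(\ep_j)\to r_*$.

Construct $G_1,G_2,\dots$ from $G_0$ by inserting $g^{-1}$ and $g$ alternately at increasing times. The holonomy of $G_m$ is $g$ for odd $m$ and trivial for even $m$. Let $r_m$ be its reflection coefficient. Having chosen $G_m$, pick $j_m>j_{m-1}$ such that
\[
|r_m(\ep_{j_m})-r_*|>3\kappa\ \text{ if $m$ is odd},\qquad|r_m(\ep_{j_m})-r_*|<\kappa\ \text{ if $m$ is even}.
\]
Then make the next insertion so late that $\|G_{m+1}-G_m\|_{C^m}<2^{-m}$ and
\[
|r_{m+1}-r_m|<2^{-m-1}\kappa\quad\text{at }\ep_{j_1},\dots,\ep_{j_m}.
\]
This is possible by the continuity in Lemma~\ref{l-var}.

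The $G_m$ converge in $C^\infty$ to the topography of a channel. Its reflection coefficient satisfies $|r(\ep_{j_m})-r_*|>\frac52\kappa$ for odd $m$ and $|r(\ep_{j_m})-r_*|<\frac32\kappa$ for even $m$. So $r(\ep)$ has no limit as $\ep\downarrow0$.
\end{proof}

\begin{thebibliography}{LWW2}

\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem[Ba]{Ba} P.~G.~Baines, The reflexion of internal/inertial waves from bumpy surfaces. Part 2. Split reflexion and diffraction, \emph{J. Fluid Mech.} 49 (1971), 113--131.

\bibitem[BG]{BG} X.~Buff and N.~Goncharuk, Complex rotation numbers, \emph{J. Mod. Dyn.} 9 (2015), 169--190.

\bibitem[CS]{CS} Y.~Colin de Verdi\`ere and L.~Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, \emph{Comm. Pure Appl. Math.} 73 (2020), 421--462.

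\bibitem[Du]{Du} P.~L.~Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem[DL]{DL} P.~L.~Duren and Y.~J.~Leung, Logarithmic coefficients of univalent functions, \emph{J. Analyse Math.} 36 (1979), 36--43.

\bibitem[DWZ]{DWZ} S.~Dyatlov, J.~Wang and M.~Zworski, Mathematics of internal waves in a 2D aquarium, arXiv:2112.10191.

\bibitem[EYBP]{EYBP} P.~Echeverri, T.~Yokossi, N.~J.~Balmforth and T.~Peacock, Tidally generated internal-wave attractors between double ridges, \emph{J. Fluid Mech.} 669 (2011), 354--374.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[Li]{Li} Z.~Li, Internal waves in aquariums with characteristic corners, arXiv:2402.01896.

\bibitem[LWW1]{LWW1} Z.~Li, J.~Wang and J.~Wunsch, Internal waves in a 2D subcritical channel, arXiv:2411.14587.

\bibitem[LWW2]{LWW2} Z.~Li, J.~Wang and J.~Wunsch, Evolution of internal waves in a 2D subcritical channel, arXiv:2509.20327.

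\bibitem[ML]{ML} P.~M\"uller and X.~Liu, Scattering of internal waves at finite topography in two dimensions. Part I, \emph{J. Phys. Oceanogr.} 30 (2000), 532--549.

\bibitem[NS]{NS} S.~Nag and D.~Sullivan, Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle, \emph{Osaka J. Math.} 32 (1995), 1--34.

\bibitem[Pa]{Pa} L.~Patel, Evolution of internal waves on surfaces of revolution with flat ends, arXiv:2611.16112.

\bibitem[St]{St} S.~Sternberg, Local $C^n$ transformations of the real line, \emph{Duke Math. J.} 24 (1957), 97--102.

\bibitem[SF]{SF} B.~Sz.-Nagy and C.~Foia\c s, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\end{thebibliography}

\end{document}
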